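\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BNF}{\mathrm{BNF}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{Other}{Theorem}
\newtheorem*{MainCC}{Main Theorem 1}
\newtheorem*{MainAA}{Main Theorem 1$'$}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{A short proof of the divergence of Birkhoff Normal Forms}
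\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real analytic symplectic diffeomorphism has a formal Birkhoff Normal Form at a nonresonant elliptic fixed point, and along a Diophantine invariant Lagrangian torus. Krikorian proved that, in every dimension and for every such frequency vector, this series diverges for a prevalent set of diffeomorphisms. We give a short proof that needs no KAM theory and no continued fractions. For an explicit one-parameter perturbation of an integrable twist map, we compute the term of second order in the parameter. Its even Taylor coefficients are sums of positive terms, and its divergence is immediate. An elementary inequality on polynomials then gives the theorem. The same proof applies to Hamiltonian flows.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $\T=\R/2\pi\Z$. As in \cite{K} we work in two settings. In the \emph{Cartesian Coordinates} (CC) case the phase space is $\R^d\times\R^d$ with the form $\sigma=\sum dx_j\wedge dy_j$, and $r_j=(x_j^2+y_j^2)/2$. In the \emph{Action-Angle} (AA) case it is $\T^d\times\R^d$ with $\sigma=\sum d\theta_j\wedge dr_j$. We write $\Phi_H$ for the time-one map of $\dot x=\pa_yH$, $\dot y=-\pa_xH$, resp.\ of $\dot\theta=\pa_rH$, $\dot r=-\pa_\theta H$.

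Fix a frequency vector $\omega\in\R^d$ and let $R=\Phi_{2\pi\omega\cdot r}$. We study real analytic symplectic diffeomorphisms, defined near $\{r=0\}$, of the form
\begin{equation}\label{form}
\text{(CC)}\quad f=R+O^2(x,y),\qquad\qquad \text{(AA)}\quad f=R+(O(r),O(r^2)).
\end{equation}
For diffeomorphisms we always assume that $\omega$ is \emph{nonresonant} in the (CC) case and \emph{Diophantine} in the (AA) case. This means that, for some $\kappa,\tau>0$ and all $k\in\Z^d\setminus\{0\}$,
\begin{equation}\label{arith}
\text{(CC)}\quad k\cdot\omega\notin\Z,\qquad\qquad
\text{(AA)}\quad \operatorname{dist}(k\cdot\omega,\Z)\geq\kappa|k|^{-\tau}.
\end{equation}

\subsection{Birkhoff Normal Forms}
A map is \emph{tangent to the identity} if it is of the form \eqref{form} with $\id$ in place of $R$. The following statement is classical (see \cite{Bi,SM}, and \cite[\S1.1]{K} for this formulation).

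\begin{Other}[Birkhoff]
There is a unique series $B=2\pi\omega\cdot r+O(r^2)\in\R[[r]]$ such that $h\circ f\circ h^{-1}=\Phi_B$ for some formal symplectic map $h$ tangent to the identity.
\end{Other}

This series is the \emph{Birkhoff Normal Form} $\BNF(f)$. A series $\sum_{n\in\N^d\setminus\{0\}}b_nr^n$ \emph{converges} if $|b_n|\leq M^{|n|}$ for some $M$ and all $n$, and \emph{diverges} otherwise.

Siegel \cite{Si} showed, for Hamiltonian flows, that the normalizing map is generically divergent. Eliasson asked whether the normal form itself can diverge. P\'erez-Marco \cite{PM} proved a dichotomy: at an equilibrium with given nonresonant frequencies, either all normal forms converge or divergence is typical. Gong \cite{Go} and Yin \cite{Y} constructed divergent examples with Liouvillian frequencies. The general answer is due to Krikorian, and it is the result that we reprove.

\begin{MainCC}[(CC) case, Krikorian \cite{K}]
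Let $d\geq1$ and let $\omega\in\R^d$ be nonresonant. Then $\BNF(f)$ diverges for a prevalent set of real analytic symplectic diffeomorphisms $f$ of the form \eqref{form}.
\end{MainCC}

\begin{MainAA}[(AA) case, Krikorian \cite{K}]
The same holds on $\T^d\times\R^d$ for every $d\geq1$ and every Diophantine $\omega\in\R^d$.
\end{MainAA}

The proof in \cite{K} is dynamical. It compares KAM, Birkhoff and Hamilton--Jacobi normal forms on complex domains with holes, and shows that a twist map with a convergent BNF has an unusually large set of invariant circles. These measure estimates (Main Theorem 2 of \cite{K}) are of independent interest. We neither use nor reprove them.

The simplest earlier argument for arbitrary frequencies that we know, and the closest to ours, is Fayad's \cite[Theorem B]{F}. It applies to Hamiltonian flows at an elliptic equilibrium with at least two degrees of freedom. He perturbs an integrable Hamiltonian by a sequence of nearly resonant monomials, computes certain coefficients of the normal form of the perturbed Hamiltonian, and chooses the amplitudes so that these are large. Genericity then follows from \cite{PM}. That theorem does not cover maps of the disk or of the annulus.

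\subsection{Prevalence of divergent BNF's}
Let $\cE$ be the vector space of real analytic germs $F$ along $\{r=0\}$ with $F=O^3(x,y)$, resp.\ $F=O(r^2)$. For $F\in\cE$ define $f_F:(x,y)\mapsto(\tilde x,\tilde y)$ by
\begin{equation}\label{gen}
\tilde x=x+\pa_{\tilde y}F(x,\tilde y),\qquad y=\tilde y+\pa_xF(x,\tilde y),
\end{equation}
with $(\theta,r)$ in place of $(x,y)$ in the (AA) case. The maps \eqref{form} are exactly the maps $R\circ f_F$, $F\in\cE$.\footnote{If $(\tilde x,\tilde y)=R^{-1}\circ f(x,y)$, the form $(y-\tilde y)\cdot dx+(\tilde x-x)\cdot d\tilde y$ is closed and vanishes on $\{r=0\}$. It is therefore exact near this set, and $F$ is its primitive.} Put
\[
\cD=\{F\in\cE:\ \BNF(R\circ f_F)\ \text{diverges}\}.
\]
In the Main Theorems, prevalence has the meaning given in \cite[\S1.3]{K}: there is $F_*\in\cD$ such that, for every $F\in\cE$, one has $tF_*+(1-t)F\in\cD$ for Lebesgue almost every $t\in\R$.

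Call a subset of $\R$ \emph{negligible} if it has zero Lebesgue measure and zero logarithmic capacity. In the (CC) case we define angles by $x_j-iy_j=\sqrt{2r_j}\,e^{i\theta_j}$. Thus, for $d=1$, $r^k\cos2k\theta$ is the polynomial $2^{-k}\operatorname{Re}(x-iy)^{2k}$. One formula then gives examples in both settings and for all frequencies.

\begin{Main}\label{thA}
Let $d=1$. Let $(a_k)_{k\geq2}$ be any bounded real sequence with infinitely many nonzero terms, for instance $a_k=1$, and set
\begin{equation}\label{example}
\Omega(r)=2\pi\omega r+\pi r^2,\qquad G=\sum_{k\geq2}a_kr^k\cos2k\theta .
\end{equation}
In both cases, $\BNF(\Phi_\Omega\circ\Phi_{tG})$ diverges for all $t\in\R$ outside a negligible set.
\end{Main}

For $s\neq0$ we define dilations and their action on functions by
\[
\text{(CC)}\ \ \delta_s(x,y)=(sx,sy),\ \nu=2,\qquad
\text{(AA)}\ \ \delta_s(\theta,r)=(\theta,sr),\ \nu=1,\qquad
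D_sF=s^{-\nu}F\circ\delta_s .
\]
We put $D_0F=0$ for $F\in\cE$.

\begin{Main}\label{thB}
Let $d\geq1$. In both cases there is $F_*\in\cD$ such that, for every $F\in\cE$ and all $t\in\R$ outside a negligible set depending on $F$,
\[
\text{\rm(i)}\quad tF_*+(1-t)F\in\cD,\qquad\qquad\text{\rm(ii)}\quad F+D_tF_*\in\cD .
\]
\end{Main}

Item (i) is Main Theorems 1 and 1$'$. Item (ii) is a by-product. It provides a measure, carried by one curve, for which all translates of $\cE\setminus\cD$ are null. This is the condition by which Hunt, Sauer and Yorke \cite{HSY} define prevalence.

Krikorian also states that his theorems extend to flows. Here $\BNF(H)$, for $H=2\pi\omega\cdot r+F$, is the unique series $B(r)$ such that $H\circ h=B$ for some formal symplectic $h$ tangent to the identity.

\begin{Main}\label{thC}
Let $d\geq2$, and replace \eqref{arith} by $k\cdot\omega\neq0$, resp.\ $|k\cdot\omega|\geq\kappa|k|^{-\tau}$. Then Theorem \ref{thB} holds with $\cD$ replaced by $\{F\in\cE:\BNF(2\pi\omega\cdot r+F)\text{ diverges}\}$.
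\end{Main}

\subsection{Some words on the proofs}
The coefficient of $r^n$ in $\BNF(\Phi_\Omega\circ\Phi_{tG})$ is a polynomial in $t$ of degree at most $2n$. So, if the normal form converges for a set of $t$ of positive measure, then the coefficient $Q(r)$ of $t^2$ converges too. But $Q$ is an explicit sum of terms with poles at the resonant values of $r$. Their contributions to the even Taylor coefficients are all positive, so $Q$ diverges.

Terms of order three or more in $t$ never have to be compared with $Q$. For this reason we need not select resonances, tune amplitudes, or distinguish Diophantine from Liouvillian frequencies.

Several ideas are borrowed. The use of polynomial dependence on a parameter is due to Ilyashenko \cite{I} and P\'erez-Marco \cite{PM}, and Proposition \ref{dich} is their argument with a direct proof of the Bernstein--Walsh type inequality that it needs. The degree bound is in \cite{PM} for flows and in \cite[\S6.2]{K} for maps; here we obtain it by scaling. Rib\'on \cite{Ri} combined such arguments with differentiation in the parameter, for unipotent diffeomorphisms. Large terms that are quadratic in the perturbation also drive the examples of \cite{Go,F}. That accumulating poles should cause divergence goes back to Poincar\'e \cite[\S119]{Po}; see \cite{GS2}. Accumulation alone is not enough, because of possible cancellations \cite{GS1}. What we add is the reduction of the whole theorem to the series $Q$, and the sign argument that excludes cancellations in it.

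\subsection{Organization of the paper}
Section \ref{prelim} recalls the formal calculus. Section \ref{param} treats the dependence on a parameter, and Section \ref{second} computes $Q$. Theorems \ref{thA} and \ref{thB} are proved in Section \ref{proofs}, and Theorem \ref{thC} in Section \ref{flows}.

\section{Notations, preliminaries}\label{prelim}

\subsection{Formal Hamiltonians}
For $m\geq0$ let $\cA_m$ be the space of functions of \emph{weight} $m$. In the (CC) case these are the real homogeneous polynomials of degree $m+2$ in $(x,y)$. In the (AA) case they are the homogeneous polynomials of degree $m+1$ in $r$ with coefficients real analytic on $\T^d$. The operator $D_s$ multiplies $\cA_m$ by $s^m$, and $r^n$ has weight $\nu(|n|-1)$. Taylor expansion embeds $\cE$ in $\cA_+=\prod_{m\geq1}\cA_m$.

In both cases $\sigma=\sum d\theta_j\wedge dr_j$. The derivative of $u$ along the flow of $H$ is
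\[
\{H,u\}=\sum_j\bigl(\pa_{r_j}H\,\pa_{\theta_j}u-\pa_{\theta_j}H\,\pa_{r_j}u\bigr)
=\sum_j\bigl(\pa_{r_j}(H\,\pa_{\theta_j}u)-\pa_{\theta_j}(H\,\pa_{r_j}u)\bigr),
\]
and $\{\cA_m,\cA_l\}\subset\cA_{m+l}$. Let $\av u\in\R[[r]]$ be the average of $u$ in $\theta$, taken weight by weight. The second expression for the bracket gives
\begin{equation}\label{avbr}
\av{\{H,u\}}=\sum_j\pa_{r_j}\av{H\,\pa_{\theta_j}u}.
\end{equation}

\subsection{Formal diffeomorphisms}
For $H\in\cA_+$ the formal map $\Phi_H$ is given by $u\circ\Phi_H=u+\{H,u\}+\frac12\{H,\{H,u\}\}+\cdots$. If $\phi$ is symplectic, then $\Phi_H\circ\phi=\phi\circ\Phi_{H\circ\phi}$. The Baker--Campbell--Hausdorff formula reads
\begin{equation}\label{BCH}
\Phi_H\circ\Phi_K=\Phi_{H+K+\frac12\{K,H\}+\cdots}\qquad(H,K\in\cA_+),
\end{equation}
where the dots are iterated brackets of at least three factors. For a series $B(r)=2\pi\omega\cdot r+O(r^2)$, the map $\Phi_B=R\circ\Phi_{B-2\pi\omega\cdot r}$ is $(\theta,r)\mapsto(\theta+\nabla B(r),r)$. Composition with it preserves averages.

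A formal symplectic map $g$ has \emph{order $\geq m$}, where $m\geq1$, if
\[
g=\id+O^{m+1}(x,y),\qquad\text{resp.}\qquad g=\id+(O(r^m),O(r^{m+1})).
\]
The terms of exactly these degrees form a symplectic vector field $X$. The closed form $\sigma(X,\cdot)$ is homogeneous of degree $m+\nu$ under $\delta_s$. By Euler's identity it is the differential of
\[
K_m(g):=(m+\nu)^{-1}\sigma(X,E)\in\cA_m,\qquad E=\pa_s\delta_s|_{s=1}.
\]
On maps of order $\geq m$ we have $K_m(g\circ g')=K_m(g)+K_m(g')$, and $K_m(g)=0$ if and only if $g$ has order $\geq m+1$. If $H$ has only terms of weight $\geq m$, then $K_m(\Phi_H)$ is its term of weight $m$.

Since $\delta_s^*\sigma=s^\nu\sigma$, the definitions and the uniqueness of the BNF give, for $s\ne0$,
\begin{equation}\label{scale}
\delta_s^{-1}\circ\Phi_H\circ\delta_s=\Phi_{D_sH},\quad
\delta_s^{-1}\circ f_F\circ\delta_s=f_{D_sF},\quad
\BNF(\delta_s^{-1}\circ f\circ\delta_s)=D_s\BNF(f).
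\end{equation}

\subsection{The cohomological equation}
For $K\in\cA_m$ there is a unique $Z\in\cA_m$ with
\begin{equation}\label{coh}
Z-Z\circ R=K-\av K,\qquad \av Z=0,
\end{equation}
and $Z$ depends linearly on $K$. It is obtained by dividing the $k$-th harmonic of $K$ in $\theta$ by $1-e^{2\pi ik\cdot\omega}$, for $k\neq0$. In the (CC) case there are finitely many harmonics and each is a polynomial. In the (AA) case \eqref{arith} preserves the exponential decay of Fourier coefficients.

\section{Birkhoff Normal Forms depending on a parameter}\label{param}

\subsection{Formal Normal Forms}
A family of formal functions or maps indexed by $t\in\R$ is \emph{polynomial} if each of its homogeneous terms is a polynomial in $t$. Brackets and compositions preserve this property, since each term of the result involves finitely many terms of the data. If $F_t\in\cA_+$ is polynomial, so are $\Phi_{F_t}$ and $f_{F_t}$; for the latter, solve \eqref{gen} degree by degree.

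The first lemma is Birkhoff's usual construction, with the parameter carried along.

\begin{lemma}\label{poly}
Let $f_t$ be a polynomial family of formal symplectic maps of the form \eqref{form}. Then $B_t=\BNF(f_t)$ is polynomial, and there is a polynomial family $Y_t\in\cA_+$ with
\begin{equation}\label{conj}
\Phi_{Y_t}\circ f_t=\Phi_{B_t}\circ\Phi_{Y_t}.
\end{equation}
If $f_0=\Phi_\Omega$ with $\Omega(r)=2\pi\omega\cdot r+O(r^2)$, one can take $Y_0=0$.
\end{lemma}

\begin{proof}
We omit the index $t$. Suppose that $\Phi_Y\circ f\circ\Phi_{-Y}=\Phi_B\circ g$, where $Y$, $B=B(r)$ and $g$ are polynomial families and $g$ has order $\geq m$. For $m=1$ this holds with $Y=0$ and $B=2\pi\omega\cdot r$. Let $K=K_m(g)$ and let $Z$ solve \eqref{coh}. Both are polynomials in $t$. Then
\[
\Phi_Z\circ\Phi_B\circ g\circ\Phi_{-Z}=\Phi_{B+\av K}\circ g',\qquad
g'=\Phi_{-\av K}\circ\Phi_{Z\circ\Phi_B}\circ g\circ\Phi_{-Z},
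\]
and $K_m(g')=-\av K+Z\circ R+K-Z=0$. So the hypothesis holds for $m+1$ with $g'$, $B'=B+\av K$, and $Y'$ given by \eqref{BCH} and $\Phi_{Y'}=\Phi_Z\circ\Phi_Y$. This step changes $Y$ and $B$ only in weights $\geq m$. Hence each term stabilizes, and the limits are polynomial and satisfy \eqref{conj}.

Suppose $f_0=\Phi_\Omega$. By induction, at $t=0$ every step has $Y=0$ and $g=\Phi_{\Omega-B}$, so that $K$ depends only on $r$ and $Z=0$.
\end{proof}

Call a family $F_t\in\cA_+$ \emph{tame} if, for each $m$, its term of weight $m$ is a polynomial in $t$ of degree at most $m$. For $F,F'\in\cE$, the families $F+tF'$ and $F+D_tF'$ are tame.

\begin{lemma}\label{degree}
Let $F_t$ be tame. Let $f_t=R\circ f_{F_t}$, or $f_t=\Phi_\Omega\circ\Phi_{F_t}$ with $\Omega(r)=2\pi\omega\cdot r+O(r^2)$. Then $\BNF(f_t)=\sum b_n(t)r^n$, where $b_n$ is a polynomial of degree at most $2|n|$.
\end{lemma}

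\begin{proof}
By Lemma \ref{poly}, $b_n$ is a polynomial. By tameness, $\widehat F_s=D_sF_{1/s}$ extends to a polynomial family in $s$. By \eqref{scale}, $\delta_s^{-1}\circ f_{1/s}\circ\delta_s$ equals $R\circ f_{\widehat F_s}$, resp.\ $\Phi_{D_s\Omega}\circ\Phi_{\widehat F_s}$, so it also extends to a polynomial family. The coefficient of $r^n$ in its BNF is $s^{\nu(|n|-1)}b_n(1/s)$. By Lemma \ref{poly} this is a polynomial in $s$. Hence $\deg b_n\leq\nu(|n|-1)\leq2|n|$.
\end{proof}

\subsection{P\'erez-Marco's dichotomy}

\begin{prop}\label{dich}
Let $B_t=\sum_{n\neq0}b_n(t)r^n$, where $b_n$ is a polynomial of degree at most $2|n|$. Assume one of the following:
\begin{enumerate}
\item[(a)] $B_t$ diverges for some $t\in\R$;
\item[(b)] the coefficient of $t^2$ in $B_t$ is a divergent series in $r$.
\end{enumerate}
Then the set of $t\in\R$ for which $B_t$ converges is negligible.
\end{prop}

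\begin{proof}
This set is the union, over integers $M\geq1$, of the compact sets
\[
S_M=\{t\in[-M,M]:\ |b_n(t)|\leq M^{|n|}\ \text{for all }n\}.
\]
Suppose that some $S_M$ has positive measure, and let $\mu$ be the normalized Lebesgue measure on it. There is $L>0$ such that
\begin{equation}\label{pot}
\int\log\frac{1+|\zeta|}{|t-\zeta|}\,d\mu(t)\leq L\qquad\text{for all }\zeta\in\C .
\end{equation}
Indeed, for $|\zeta|\geq2M+1$ the fraction is at most $2$. For the other $\zeta$, use $|t-\zeta|\geq|t-\operatorname{Re}\zeta|$ and the local integrability of the logarithm.

Let $\|b\|$ be the sum of the moduli of the coefficients of a polynomial $b$. If $b(t)=c\prod_j(t-\zeta_j)$ and $t$ is not a root, then
\[
\|b\|\leq|c|\prod_j(1+|\zeta_j|)=|b(t)|\prod_j\frac{1+|\zeta_j|}{|t-\zeta_j|}.
\]
Apply this to each nonzero $b_n$, take logarithms and integrate against $\mu$. We get $\|b_n\|\leq(Me^{2L})^{|n|}$ for all $n$. This contradicts (b). It also contradicts (a), because $|b_n(t)|\leq\|b_n\|\max(1,|t|)^{2|n|}$. So the set has measure zero.

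For the capacity we use two standard facts \cite[Ch.~3]{Ra}. A countable union of compact sets of zero capacity has zero capacity. A compact set of positive capacity carries a probability measure $\mu$ with $\sup_\zeta\int\log(1/|t-\zeta|)\,d\mu(t)<\infty$ (Frostman's theorem). Such a measure on $S_M$ would satisfy \eqref{pot} and give the same contradiction.
\end{proof}

\section{The term of second order}\label{second}

In this section $d=1$, and $\Omega$ and $G$ are given by \eqref{example}. As $(a_k)$ is bounded, $G\in\cE$ in both cases. The vector field of $G$ vanishes on $\{r=0\}$. So, for every $t\in\R$, the map $f_t=\Phi_\Omega\circ\Phi_{tG}$ is real analytic near that set and of the form \eqref{form}. Put
\[
c_{k,p}=\frac{p}{2k}-\omega\neq0\qquad(k\geq2,\ p\in\Z).
\]
This is the value of $r$ at which the rotation number $\omega+r$ of $\Phi_\Omega$ equals $p/2k$.

\begin{prop}\label{formula}
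Let $Q(r)=\sum q_nr^n$ be the coefficient of $t^2$ in $\BNF(f_t)$. Then
\begin{equation}\label{q2n}
q_{2n}=\frac{2n+1}{8\pi}\sum_{k=2}^{n}\ \sum_{p\in\Z}\frac{a_k^2}{c_{k,p}^{\,2(n-k+1)}}\qquad(n\geq2).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{poly} we can write
\begin{equation}\label{expand}
Y_t=tU+t^2V+O(t^3),\qquad B_t=\Omega+tP+t^2Q+O(t^3),
\end{equation}
with $U,V\in\cA_+$ and $P,Q\in\R[[r]]$. Let $\alpha=\Omega'(r)=2\pi(\omega+r)$ and $u^+=u\circ\Phi_\Omega=u(\theta+\alpha,r)$. Composing \eqref{conj} on the left with $\Phi_{-\Omega}$ gives
\[
\Phi_{Y_t^+}\circ\Phi_{tG}=\Phi_{B_t-\Omega}\circ\Phi_{Y_t}.
\]
Apply \eqref{BCH} to both sides and compare the coefficients of $t$ and of $t^2$:
\[
U^++G=P+U,\qquad V^++\tfrac12\{G,U^+\}=Q+V+\tfrac12\{U,P\}.
\]
Averaging the first equation gives $P=\av G=0$. Averaging the second and using \eqref{avbr} then gives
\[
Q=\tfrac12\,\pa_r\av{G\,\pa_\theta U^+}.
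\]

Since $\omega$ is irrational, $1-e^{il\alpha}$ is invertible in $\C[[r]]$ for every integer $l\neq0$. The equation $U-U^+=G$ therefore determines every nonzero harmonic of $U$:
\[
U=\av U-\sum_{k\geq2}a_kr^k\,\frac{\sin(2k\theta-k\alpha)}{2\sin k\alpha},\qquad
\pa_\theta U^+=-\sum_{k\geq2}k\,a_kr^k\,\frac{\cos(2k\theta+k\alpha)}{\sin k\alpha}.
\]
These are formal series, and each weight involves finitely many $k$. It follows that
\begin{equation}\label{Q}
Q=-\frac14\,\pa_r\sum_{k\geq2}k\,a_k^2\,r^{2k}\cot k\alpha .
\end{equation}
The partial fraction expansion of the cotangent gives, for $r$ near $0$,
\[
-2\pi k\cot k\alpha=\lim_{N\to\infty}\sum_{|p|\leq N}\frac1{c_{k,p}-r}
=\mathrm{const}+\sum_{j\geq1}r^j\sum_{p\in\Z}c_{k,p}^{-j-1}.
\]
The terms of \eqref{Q} that contribute to $r^{2n}$ are those with $j=2(n-k)+1$ and $k\leq n$. This is \eqref{q2n}.
\end{proof}

\section{Divergent BNF: proof of Theorems \ref{thA} and \ref{thB}}\label{proofs}

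\subsection{Proof of Theorem \ref{thA}}
All the terms of \eqref{q2n} are nonnegative. Fix $k$ with $a_k\neq0$ and let $p$ be the integer nearest to $2k\omega$, so that $|c_{k,p}|\leq1/(4k)$. Keeping only this term, we find
\[
q_{2n}\geq\frac{a_k^2}{8\pi}\,(4k)^{2(n-k+1)}\quad(n\geq k),\qquad\text{hence}\qquad
\liminf_{n\to\infty}q_{2n}^{1/(2n)}\geq4k .
\]
Since $k$ can be taken arbitrarily large, $Q$ diverges. We conclude by Lemma \ref{degree} and Proposition \ref{dich}(b). \qed

\subsection{Proof of Theorem \ref{thB}}
The number $\omega_1$ satisfies \eqref{arith} with $d=1$. By Theorem \ref{thA} there is a real analytic map $g$ of the first pair of variables, of the form \eqref{form} with frequency $\omega_1$, whose BNF diverges. Let $f$ be the product of $g$ with the rotation of frequencies $\omega_2,\dots,\omega_d$ in the other variables. Then
\[
\BNF(f)=\BNF(g)(r_1)+2\pi\sum_{j\geq2}\omega_jr_j
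\]
diverges. So $f=R\circ f_{F_*}$ with $F_*\in\cD$.

Let $F\in\cE$. The family $tF_*+(1-t)F$ is tame and lies in $\cD$ at $t=1$. Lemma \ref{degree} and Proposition \ref{dich}(a) give (i). This proves Main Theorems 1 and 1$'$.

The family $F_*+D_sF$ is tame and lies in $\cD$ at $s=0$, hence for all $s$ outside a negligible set. For $t\neq0$ we have $F+D_tF_*=D_t(F_*+D_{1/t}F)$, and $D_t\cD=\cD$ by \eqref{scale}. As $s\mapsto1/s$ preserves negligible sets, (ii) follows. \qed

\begin{rem}
One may replace $F_*$ by $D_sF_*$ for any $s\neq0$, and for small $s$ this function is holomorphic on any prescribed bounded complex domain. In the (AA) case this is because $G$, hence $F_*$, is holomorphic near $\{|\operatorname{Im}\theta|\leq\rho,\ r=0\}$ for every $\rho$. So Theorem \ref{thB}(i) also holds for generating functions with a fixed bounded domain of holomorphy.
\end{rem}

\section{Hamiltonian flows: proof of Theorem \ref{thC}}\label{flows}

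Lemma \ref{poly} holds for polynomial families $H_t=2\pi\omega\cdot r+F_t$, with \eqref{conj} replaced by $H_t\circ\Phi_{Y_t}=B_t$. Indeed, suppose that $H\circ\Phi_Y=B+K$ up to weights $>m$, with $K\in\cA_m$. By the assumption on $\omega$ there is a unique $Z\in\cA_m$ with $\{2\pi\omega\cdot r,Z\}=K-\av K$ and $\av Z=0$, and it is linear in $K$. Then $H\circ\Phi_Y\circ\Phi_Z=B+\av K$ up to weights $>m$. As before, $Y_0=0$ if $H_0$ depends only on $r$. Since $\BNF(D_sH)=D_s\BNF(H)$, the proof of Lemma \ref{degree} also applies. By the proof of Theorem \ref{thB}, it remains to find one Hamiltonian with a divergent BNF.

Let $p_k$ be the integer nearest to $k\omega_1/\omega_2$, and let $c_k=p_k\omega_2/k-\omega_1$. Then $c_k\neq0$ and $c_k\to0$. Take $H_t=\Omega+tG$, where
\[
\Omega=2\pi\omega\cdot r+\pi r_1^2,\qquad
G=\sum_{k\geq2}r_1^kr_2^{|p_k|}\cos\varphi_k,\qquad\varphi_k=2k\theta_1-2p_k\theta_2 .
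\]
In both cases $G\in\cE$. With the notation \eqref{expand}, the equation $H_t\circ\Phi_{Y_t}=B_t$ gives
\[
P=G+\{U,\Omega\},\qquad Q=\{V,\Omega\}+\{U,G\}+\tfrac12\{U,\{U,\Omega\}\}.
\]
Brackets with $\Omega$ have zero average. Hence $P=0$, $\{\Omega,U\}=G$ and $Q=-\frac12\av{\{G,U\}}$. Solving for $U$ and using \eqref{avbr}, we get
\[
U=\av U+\sum_{k\geq2}\frac{r_1^kr_2^{|p_k|}\sin\varphi_k}{4\pi k\,(r_1-c_k)},\qquad
Q=\frac1{8\pi}\sum_{k\geq2}\Bigl(\pa_{r_1}-\frac{p_k}{k}\pa_{r_2}\Bigr)\frac{r_1^{2k}r_2^{2|p_k|}}{c_k-r_1}.
\]
The terms coming from $\pa_{r_2}$ are odd in $r_2$. So the coefficient of $r_1^{2n}r_2^{2l}$ in $Q$ is
\[
q_{2n,2l}=\frac{2n+1}{8\pi}\sum_{2\leq k\leq n,\ |p_k|=l}c_k^{-2(n-k+1)},
\]
a sum of positive terms. For fixed $k$ and $l=|p_k|$ we obtain $\liminf_{n}q_{2n,2l}^{1/(2n+2l)}\geq1/|c_k|$. Since $c_k\to0$, the series $Q$ diverges. By Proposition \ref{dich}(b), $\BNF(H_t)$ diverges for almost every $t$. \qed

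\end{document}
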